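\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
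\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\cconv}{\overline{\operatorname{conv}}\,}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\samp}{samp}

\title{Ground state energies determine hypergraph limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi characterized the convergence of dense
graphs through the energies of spin systems. We extend this characterization to
$r$-uniform hypergraphs for every~$r$. Spins sit on $(r-1)$-sets and interact across both
edges and non-edges. We prove that all subhypergraph densities converge if and only if all
ground state energies converge, if and only if all free energies converge, if and only if
the hypergraphs and their complements are jointly action convergent. As a consequence,
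every continuous hypergraph parameter can be approximated uniformly by the difference of
two ground state energies. For~$r\geq3$, unlike for graphs, the non-edges cannot be left
out: we give two sequences with different limits that have the same quotients, the same
edge energies and the same multilinear action limit.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A large dense graph can be described locally, by counting small subgraphs, or globally,
by optimizing over all partitions of its vertices. The first description leads to
\emph{left convergence} and to graphons~\cite{LS06,Lov12}. The second leads to multiway
cuts and spin systems, and to \emph{right convergence}. Borgs, Chayes, Lov\'asz, S\'os and
Vesztergombi~\cite{BCLSV} proved that the two agree: subgraph densities converge exactly
when the ground state energies of all spin systems with prescribed spin proportions
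converge. Their theorem has been extended to sparse graphs with $L^p$
limits~\cite{BCCZ} and to decorated graphs~\cite{Zuc24}. A related global description is
the action convergence of Backhausz and Szegedy~\cite{BS22}, which for dense graphs is
again equivalent to left convergence.

For $r$-uniform hypergraphs, the local theory is due to Elek and Szegedy~\cite{ES12};
see also Zhao~\cite{Zhao15}. The limit objects, called hypergraphons, have a variable for
every nonempty proper subset of an edge, so partitions of the vertices cannot determine
them. Two global notions based on $(r-1)$-sets have been studied. Karpinski and
Mark\'o~\cite{KM15a,KM15b} introduced ground state energies with spins on $(r-1)$-sets and
proved that they are testable, hence convergent along left convergent sequences. To our
knowledge the converse, which is the hypergraph form of the theorem of~\cite{BCLSV}, has
remained open for every~$r\geq3$. Zucal~\cite{Zuc23} let the adjacency tensor act on
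functions of $(r-1)$-sets, and conjectured that a modification of the resulting action
convergence is equivalent to hypergraphon convergence.

In this paper we prove the converse, for every~$r$ and with no constraint on the spin
proportions. We also show that action convergence becomes equivalent to left convergence
once the action of the complement is recorded as well (Theorem~\ref{thm:main}). It follows
that differences of ground state energies approximate every continuous parameter
(Theorem~\ref{thm:difference}). Finally, we show that for~$r\geq3$ the versions of these
notions that look only at edges are strictly weaker than left convergence, and do not
even detect quasirandomness (Theorem~\ref{thm:edges}). In particular, a modification of
Zucal's action convergence is indeed needed.

\subsection{Main idea}
Take~$r=3$. The densities of a $3$-graph can be computed from a regular partition, which
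consists of a colouring of the vertices and a colouring of the pairs. Suppose that two
large $3$-graphs have almost the same ground state energies. We want to find regular
partitions of both with the same statistics on a random triple. There are three obstacles.

\emph{(1) Spins live only on pairs.}
We give each vertex a name, and let the spin of a pair list the names and the colours of
its two vertices. Whether three such spins fit together can be checked on a triple. We
show that spins which fit together almost everywhere, with distinct names, always come
from a colouring of the vertices.

\emph{(2) Regularity is not visible on a triple.}
It is governed by counts of four-cycles and octahedra, so a partition with the triple
statistics of a regular one need not be regular. We therefore look for statistics whose
mean square density cannot be increased by refining any partition that has them, in
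either hypergraph. Every partition with such statistics is regular.

\emph{(3) Energies see only convex hulls.}
A ground state energy is the maximum of a linear functional over the set of achievable
statistics, and this set is not convex. However, two compact sets with the same convex
hull share its extreme points. Since the mean square density is a convex function, the
whole refinement process can be run through extreme points.

\subsection{Main results}\label{subsec:results}
Fix~$r\geq2$. An \emph{$r$-graph}~$H$ on a set~$V$ of~$n\geq r$ vertices is a family of
$r$-subsets of~$V$. We identify it with a symmetric function~$H\colon V^r\to\{0,1\}$ that
vanishes on tuples with a repeated entry, and we write~$\bar H$ for the complementary
$r$-graph. For a tuple~$x$ and a set of indices~$S$, we write~$x_S$ for the corresponding
subtuple, and~$x^i$ for~$x$ with its $i$-th entry deleted. The \emph{density} of an
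$r$-graph~$F$ on~$[m]:=\{1,\ldots,m\}$ is
\[
	t(F,H):=\E_{x\in V^m}\prod_{e\in F}H(x_e).
\]
In every sequence~$(H_n)$ below, the number of vertices tends to infinity. The sequence is
\emph{left convergent} if~$t(F,H_n)$ converges for every~$F$.

We call the $(r-1)$-subsets of~$V$ \emph{sides}, and put~$N:=\binom n{r-1}$. A
\emph{configuration} is a map~$\sigma$ from the sides to~$[q]$, and an \emph{interaction}
is a function~$J\colon\{0,1\}\times[q]^r\to\R$. The energy of~$\sigma$ is
\begin{equation}\label{eq:energy}
	E_J(H,\sigma):=\E_x\,J\bigl(H(x),\sigma(x^1),\ldots,\sigma(x^r)\bigr),
\end{equation}
where~$x$ is a uniform $r$-tuple of distinct vertices.

\begin{definition}
The \emph{ground state energy} and the \emph{free energy} of~$H$ are
\[
	\CE_J(H):=\max_\sigma E_J(H,\sigma),
	\qquad
	\CF_J(H):=\frac1N\log\sum_\sigma\exp\bigl(N\,E_J(H,\sigma)\bigr).
\]
\end{definition}

Up to a factor~$1+O(1/n)$, the first is the ground state energy of~\cite[Section~3]{KM15a}
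for the two-coloured hypergraph~$(H,\bar H)$. As there, we maximize rather than minimize.

For symmetric functions~$f_1,\ldots,f_{r-1}\colon V^{r-1}\to[-1,1]$, the normalized
\emph{$(r-1)$-action} of~\cite{Zuc23} is
\begin{equation}\label{eq:action}
	A_H[f_1,\ldots,f_{r-1}](z):=\frac1{(r-1)!}\sum_{\pi\in S_{r-1}}
	\E_{y\in V}\,H(z,y)\prod_{i=1}^{r-1}f_{\pi(i)}(z^i,y),
	\qquad z\in V^{r-1}.
\end{equation}
The \emph{$k$-profile}~$\CP_k(H)$ is the set of laws of
$\bigl(f^{(l)}(z),A_H[f^{(l)}](z)\bigr)_{l\leq k}$ for uniform~$z$, where each~$f^{(l)}$
is an $(r-1)$-tuple of functions as above. The \emph{joint $k$-profile}~$\CP_k(H,\bar H)$
also records the outputs~$A_{\bar H}[f^{(l)}](z)$. Profiles are compact sets of probability
measures on a cube, and we compare them in the Hausdorff distance of any metric for weak
convergence. A sequence is \emph{action convergent} if its $k$-profiles converge for
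every~$k$.

\begin{maintheorem}[Right convergence]\label{thm:main}
For a sequence~$(H_n)$ of $r$-graphs, the following are equivalent:
\begin{enumerate}[(i)]
\item the sequence is left convergent;
\item $\CE_J(H_n)$ converges for every~$q$ and every interaction~$J$;
\item $\CF_J(H_n)$ converges for every~$q$ and every interaction~$J$;
\item $\CP_k(H_n,\bar H_n)$ converges for every~$k$.
\end{enumerate}
\end{maintheorem}

The implication from~(i) to~(ii) follows from~\cite{KM15a}; the main point is the
implication from~(ii) to~(i). Our second result turns it into an approximation theorem.
Call a real parameter of $r$-graphs \emph{continuous} if it converges along every left
convergent sequence. Densities are continuous, and so is every testable parameter.

\begin{maintheorem}[Two energies suffice]\label{thm:difference}
A parameter~$f$ of $r$-graphs is continuous if and only if, for every~$\ve>0$, there are
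interactions~$J$ and~$J'$ such that
\[
	\bigl|f(H)-\bigl(\CE_J(H)-\CE_{J'}(H)\bigr)\bigr|<\ve
\]
for all $r$-graphs~$H$ with sufficiently many vertices.
\end{maintheorem}

\subsubsection*{Edges alone are not enough}
An interaction is of \emph{edge type} if it has the form
\[
	J(b,s_1,\ldots,s_r)=b\,J_1(s_1,\ldots,s_r)+\sum_{i=1}^rh(s_i).
\]
The \emph{quotient} of~$H$ by a configuration~$\sigma$ consists of the proportions of
the~$q$ spins and of the numbers~$\PP_x[H(x)=1,\ \sigma(x^i)=s_i\text{ for all }i]$
for~$s\in[q]^r$. Let~$\CQ_q(H)$ be the set of all quotients. It determines the ground
state energies of edge type with any prescribed spin proportions. For graphs, left
convergence is equivalent both to convergence of the sets~$\CQ_q$~\cite{BCLSV} and to
action convergence~\cite{BS22}. Both equivalences fail for hypergraphs.

Let~$G_n$ be the random $r$-graph on~$[n]$ with edge probability~$1/2$. Give each side
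of~$[n]$ an independent fair bit, and let the \emph{parity hypergraph}~$P_n$ consist of
the $r$-sets whose~$r$ sides have an even sum. Constructions of this kind are classical
in the study of quasirandomness~\cite{CG92}.

\begin{maintheorem}\label{thm:edges}
Let~$r\geq3$. Almost surely, the sequences~$(P_n)$ and~$(G_n)$ give the same limit to each
of the following: the profiles~$\CP_k$, the quotient sets~$\CQ_q$, and the
energies~$\CE_J$ and~$\CF_J$ for~$J$ of edge type. However, the complete $r$-graph
on~$r+1$ vertices has limiting density~$2^{-r}$ in~$(P_n)$ and~$2^{-r-1}$ in~$(G_n)$.
\end{maintheorem}

Interleaving the two gives an action convergent sequence that is not left convergent.

\subsubsection*{Overview of the proofs}
We work on ultraproducts, following~\cite{ES12}, so that approximate constraints become
exact. The implication from~(ii) to~(i) is proved in Section~\ref{sec:rigidity}. The
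gluing lemma (Lemma~\ref{lem:gluing}) removes the first obstacle above, and
Proposition~\ref{prop:extreme} removes the other two. Recovering rich statistics from the
part of a larger profile that satisfies a constraint is a technique used by
Szegedy~\cite{Sze26} for graphs of bounded degree, and by Sclosa and Tanzi~\cite{ST26} for
nonlinear operators. Here the technique has to work when only the convex hull of the
profile is known.

Section~\ref{sec:equivalence} contains the remaining implications, and deduces
Theorem~\ref{thm:difference} from the lattice form of the Stone--Weierstrass theorem. The
reason behind Theorem~\ref{thm:edges} is that, on edges sharing a common side, the bits
of~$P_n$ cannot be told apart from the coboundary of random bits on $(r-2)$-sets. Such a
coboundary is available in every hypergraph.

\section{Spin systems on large hypergraphs: two examples}\label{sec:examples}

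The examples in this section explain the choices made in the definitions. They are not
used in the proofs.

\subsection{Example I: detecting the parity hypergraph}
Let~$r\geq3$. By Theorems~\ref{thm:main} and~\ref{thm:edges}, some ground state energy
separates~$P_n$ from~$G_n$. Take spins in~$\{0,1\}$, let~$J(b,s)=1$ if~$b+s_1+\cdots+s_r$
is odd, and let~$J(b,s)=0$ otherwise. The bits that define~$P_n$ show
that~$\CE_J(P_n)=1$. In~$G_n$, the energy of a fixed configuration is an average
of~$\binom nr$ independent fair bits. There are only~$2^N$ configurations, so Hoeffding's
inequality gives~$\CE_J(G_n)\to1/2$. If we reward only the edges, the zero configuration
is optimal for both hypergraphs, and the difference disappears.

Spins on smaller sets do not separate the two, even if non-edges are used. Fix spins on
all sets of at most~$r-2$ vertices. Their energy has the same expectation in~$P_n$ and
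in~$G_n$, since every $r$-set is an edge with probability~$1/2$. By the bounded
differences inequality, it deviates by~$\ve$ with probability at most~$2e^{-c\ve^2N}$,
where~$c>0$ depends only on~$r$ and the interaction. There are only~$e^{O(n^{r-2})}$
choices of spins, so the two maxima differ by~$o(1)$.

\subsection{Example II: spins that do not glue}\label{subsec:noglue}
Let~$r=3$ and split~$V$ into two halves. Give a pair the multiset~$\{0,1\}$ if it meets
both halves, and the multiset~$\{0,0\}$ otherwise. On each triple, these spins come from a
colouring of its three vertices: colour a vertex~$1$ if the other two lie in the opposite
half, and~$0$ otherwise. Yet they are far from coming from a colouring of~$V$, because the
pairs inside the halves force almost all vertices to have colour~$0$. This is why the
gluing lemma requires distinct names.

\section{Energies determine the limit}\label{sec:rigidity}

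\subsection{Preliminaries}\label{subsec:prelim}
Let~$(H_n)$ be a sequence of $r$-graphs with vertex sets~$V_n$, let~$\omega$ be a
nonprincipal ultrafilter on~$\N$, and let~$X$ be the ultraproduct of the sets~$V_n$. Each
power~$X^j$ is the ultraproduct of the sets~$V_n^j$, and carries the complete probability
measure obtained from their uniform measures, the Loeb measure. We use the following facts
from~\cite{ES12}. The letters~$K$ and~$\Sigma$ always denote compact metric spaces.
\begin{enumerate}[(U1)]
\item For any maps~$f_n\colon V_n^j\to K$, the map~$[x_n]\mapsto\lim_\omega f_n(x_n)$ is
	measurable, and its law is the $\omega$-limit of the laws of the~$f_n$. Every
	measurable map~$X^j\to K$ agrees almost everywhere with such a limit.
\item Permutations and projections of coordinates preserve the measures, and Fubini's
	theorem holds for bounded measurable functions on~$X^{j+l}=X^j\times X^l$. In
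	particular, almost all their sections are measurable.
\end{enumerate}
In~\cite{ES12}, (U1) is stated for bounded real functions; the general case follows by
embedding~$K$ in the Hilbert cube~$I:=[0,1]^{\N}$. A symmetric map is a limit of symmetric
maps, as one sees by ordering~$V_n$ and sorting the arguments of~$f_n$.

We call~$(X,H)$, where~$H:=\lim_\omega H_n$, a \emph{limit hypergraph}. Densities,
energies~$\CE_J$, quotients and profiles are defined on it as before, using symmetric
measurable functions on~$X^{r-1}$. In the definition of~$\CE_J$, for both finite and limit
hypergraphs, we also allow spins in any~$\Sigma$ and
continuous~$J\colon\{0,1\}\times\Sigma^r\to\R$. Let~$\CS_\Sigma(H)$ be the set of laws of
\[
	\bigl(H(x),\sigma(x^1),\ldots,\sigma(x^r)\bigr),\qquad x\in X^r,
\]
over all symmetric measurable~$\sigma\colon X^{r-1}\to\Sigma$.

By~(U1) and~(U2), the densities and ground state energies of~$H$ are the $\omega$-limits
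of those of~$H_n$. Likewise, the profiles, the quotient sets and the sets~$\CS_\Sigma(H)$
consist exactly of the $\omega$-limits of sequences taken from their finite counterparts.
Hence they are compact, and they are the Hausdorff limits of these counterparts
along~$\omega$.

Let~$\CB_j^-$ be the $\sigma$-algebra on~$X^j$ generated by the measurable functions that
depend on fewer than~$j$ coordinates; thus~$\CB_1^-$ is trivial. The next lemma collects
standard facts about it.

\begin{lemma}\label{lem:elementary}
Let~$1\leq j\leq m$.
\begin{enumerate}[(a)]
\item \textup{(Counting.)} Let~$g_S\in L^\infty(X^j)$ for~$S\in\binom{[m]}j$. Let~$\Psi$
	be a bounded function on~$X^m$, measurable for the $\sigma$-algebra generated by the
	functions of fewer than~$j$ coordinates. Then
	\[
		\E\Bigl[\Psi\prod_Sg_S(x_S)\Bigr]
		=\E\Bigl[\Psi\prod_S\E[g_S\mid\CB_j^-](x_S)\Bigr].
	\]
\item \textup{(Octahedra.)} A real function~$g\in L^\infty(X^j)$
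	satisfies~$\E[g\mid\CB_j^-]=0$ if and only if
	$\square(g):=\E_{x\in X^{2j}}\prod_{\eta\in\{0,1\}^j}g(x_{1,\eta_1},\ldots,x_{j,\eta_j})$
	vanishes.
\item \textup{(Fresh randomness.)} For every measurable~$f\colon X^j\to K$ there is a
	symmetric, uniformly distributed~$\xi\colon X^j\to[0,1]$ that is independent of the
	$\sigma$-algebra generated by~$\CB_j^-$ and~$f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the monotone class theorem, we may assume that~$\Psi$ is a finite product of
functions of fewer than~$j$ coordinates. Fix~$S$ and the coordinates outside~$S$. Every
factor other than~$g_S$ now omits a coordinate in~$S$, so their product is
$\CB_j^-$-measurable as a function of~$x_S$. By~(U2), we may replace~$g_S$ by its
conditional expectation. Do this for each~$S$ in turn.

(b) One direction follows from~(a). For the other, $j$ applications of the
Cauchy--Schwarz inequality give~$|\E[g(x)\prod_ib_i(x^i)]|^{2^j}\leq\square(g)$
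whenever~$|b_i|\leq1$.

(c) Write~$f=\lim_\omega f_n$ and~$v:=|V_n|$. Let~$(\varphi_l)$ be dense in the unit ball
of~$C(K)$, and let~$(\psi_l)$ be dense among the functions of mean zero in the unit ball
of~$C([0,1])$. Let~$\xi_n$ assign independent uniform values to the $j$-subsets of~$V_n$.
For~$l,l'\leq v$ and~$B_1,\ldots,B_j\subseteq V_n^{j-1}$, consider
\[
	\E_x\Bigl[\psi_{l'}(\xi_n(x))\,\varphi_l(f_n(x))\prod_{i=1}^j\one_{B_i}(x^i)\Bigr],
\]
where~$x$ has distinct entries. This is an average of~$\binom vj$ independent centred
variables with values in~$[-1,1]$. By Hoeffding's inequality, the probability that some
such average exceeds~$v^{-1/4}$ in absolute value is at most
\begin{equation}\label{eq:hoeffding}
	2v^2\,2^{jv^{j-1}}\exp\Bigl(-\tfrac12v^{-1/2}\tbinom vj\Bigr),
\end{equation}
which tends to~$0$. For large~$n$, fix an outcome where this does not happen, and
let~$\xi:=\lim_\omega\xi_n$. By~(U1), $\E[\psi_{l'}(\xi)\varphi_l(f)\prod_i\one_{B_i}(x^i)]=0$
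for all~$l,l'$ and all measurable~$B_i\subseteq X^{j-1}$. This gives both uniformity and
independence.
\end{proof}

\subsection{Regular labellings}
A \emph{labelling} of~$(X,H)$ with values in~$K$ is a tuple~$\tau=(\tau_1,\ldots,\tau_{r-1})$
of symmetric measurable maps~$\tau_j\colon X^j\to K$. We always put~$\tau_r:=H$. Two
labellings combine into a labelling~$(\tau,\beta)$ with values in the product space.
For~$x\in X^m$ and~$S\subseteq[m]$ with~$1\leq|S|\leq r$, write
\[
	\tau_S:=\tau_{|S|}(x_S),\qquad
	\tau_{<S}:=(\tau_T)_{\emptyset\neq T\subsetneq S},\qquad
	\tau_{<j}:=\tau_{<[j]}.
\]
The subsets of~$S$ are identified with those of~$[\,|S|\,]$ by the increasing bijection.
Let~$D_m(\tau)$ be the law of the array~$(\tau_S)_{S\subseteq[m],\,1\leq|S|\leq r}$, and
let~$D(\tau):=D_r(\tau)$. Finally, let~$\CL_K(H)$ be the set of laws~$D(\tau)$ over all
labellings with values in~$K$. It is compact, for the same reason as~$\CS_\Sigma(H)$.

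\begin{definition}
A labelling~$\tau$ is \emph{regular} if, for~$2\leq j\leq r$ and all continuous~$\varphi$,
\begin{equation}\label{eq:regular}
	\E[\varphi(\tau_j)\mid\CB_j^-]=\E[\varphi(\tau_j)\mid\tau_{<j}].
\end{equation}
\end{definition}

Regular labellings play the role of the separable realizations of~\cite{ES12}. The
\emph{kernels} of~$\tau$ are the conditional laws~$\kappa_j(\cdot\mid z)$ of~$\tau_j$
given~$\tau_{<j}=z$, where~$\kappa_1$ is the law of~$\tau_1$. They depend only
on~$D(\tau)$. Since~$\tau_j$ is symmetric, averaging over~$S_j$ gives a version
of~$\kappa_j$ that is invariant under the action of~$S_j$ on~$z$. We always choose
conditional laws in this way.

\begin{lemma}\label{lem:regular}
Let~$\tau$ be a labelling.
\begin{enumerate}[(a)]
\item There is a labelling~$\beta$ with values in~$I$ such that~$(\tau,\beta)$ is regular.
\item If~$\tau$ is regular then, given the labels of all subsets of~$[m]$ of size less
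	than~$j$, the labels~$\tau_S$ with~$|S|=j$ are independent with
	laws~$\kappa_j(\cdot\mid\tau_{<S})$. In particular, $D(\tau)$ determines all the
	laws~$D_m(\tau)$, and hence all the densities of~$H$.
\item If~$\tau$ is regular and~$\tau'$ is a labelling of another limit hypergraph
	with~$D_{2r}(\tau')=D_{2r}(\tau)$, then~$\tau'$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) First add to the vertex labels a uniformly distributed~$u\colon X\to[0,1]$. We then
enforce~\eqref{eq:regular} for~$j=r,r-1,\ldots,2$ in turn, writing~$\tau$ for the current
labelling. It suffices to consider a countable dense set of functions~$\varphi$. Up to
null sets, the left-hand sides of~\eqref{eq:regular} are then measurable with respect to
countably many functions~$x\mapsto b(x^i)$, where~$b\colon X^{j-1}\to\{0,1\}$ need not be
symmetric. For each such~$b$ and for~$z\in X^{j-1}$, sort~$z$ by the values of~$u$, and
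let~$\tilde b(z)$ be the list of the values of~$b$ at the~$(j-1)!$ rearrangements of the
sorted tuple. On the null set of ties, let~$\tilde b$ be constant. Then~$\tilde b$ is
symmetric, and almost everywhere~$b(z)$ is a Borel function of~$\tilde b(z)$ and
of~$u(z_1),\ldots,u(z_{j-1})$. Adding all the functions~$\tilde b$ to~$\tau_{j-1}$
enforces~\eqref{eq:regular} at level~$j$. It remains true at each higher level~$j'$,
since~$\tau_{j'}$ is unchanged and~$\tau_{<j'}$ has only been refined within~$\CB_{j'}^-$.
In total we have added countably many real coordinates.

(b) This follows from Lemma~\ref{lem:elementary}(a) with~$g_S=\varphi_S(\tau_j)$.

(c) Let~$g:=\varphi(\tau_j)-\int\varphi\dd\kappa_j(\cdot\mid\tau_{<j})$, and define~$g'$
from~$\tau'$ by the same formula. By Lemma~\ref{lem:elementary}(b) we
have~$\square(g')=\square(g)=0$, and therefore~$\E[g'\mid\CB_j^-]=0$.
\end{proof}

\subsection{The gluing lemma}
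We now encode a whole labelling in spins on the sides. Fix~$K$. A \emph{$j$-chart}
consists of a $j$-element set~$U\subseteq[0,1]$, called its \emph{domain}, and a map from
the nonempty subsets of~$U$ to~$K$. We think of the points of~$U$ as names of vertices.
Listing~$U$ in increasing order identifies the $j$-charts with a Borel subset of the
compact space~$\Sigma_j:=[0,1]^j\times K^{2^j-1}$.

A tuple~$(s_1,\ldots,s_{j+1})$ of $j$-charts is \emph{consistent} if there are
distinct~$u_1,\ldots,u_{j+1}$ such that~$s_i$ has domain~$\{u_l\colon l\neq i\}$ for
every~$i$, and any two of the charts agree wherever both are defined. The points~$u_i$
are determined by the charts. For~$j=r-1$, let~$Z\subseteq\Sigma_{r-1}^r$ be the set of
consistent tuples, and for~$s\in Z$ define
\[
	\dec(s):=(z_S)_{\emptyset\neq S\subsetneq[r]},
	\qquad z_S:=s_i(\{u_l\colon l\in S\})\quad\text{for any }i\notin S.
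\]
The set~$Z$ and the map~$\dec$ are Borel. We call a symmetric measurable
map~$\sigma\colon X^j\to\Sigma_j$ \emph{consistent}
if~$(\sigma(x^1),\ldots,\sigma(x^{j+1}))$ is a consistent tuple of charts for almost
every~$x\in X^{j+1}$.

\begin{lemma}[Gluing]\label{lem:gluing}
If~$\sigma\colon X^{r-1}\to\Sigma_{r-1}$ is consistent, then there is a labelling~$\tau$
such that
\begin{equation}\label{eq:decode}
	\tau_{<r}(x)=\dec\bigl(\sigma(x^1),\ldots,\sigma(x^r)\bigr)
	\qquad\text{for almost every }x\in X^r.
\end{equation}
Conversely, for every labelling~$\tau$ there is a consistent~$\sigma$
satisfying~\eqref{eq:decode}.
\end{lemma}

\begin{proof}
For the converse, take a uniformly distributed~$u\colon X\to[0,1]$. Let~$\sigma(z)$ be the
chart with domain~$\{u(z_1),\ldots,u(z_{r-1})\}$ that sends~$\{u(z_l)\colon l\in S\}$
to~$\tau_{|S|}(z_S)$. This is defined almost everywhere and has the required properties.

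For the first statement we use a fact familiar from Whitney's theorem on line graphs:
if~$j+2$ sets of size~$j$ meet pairwise in exactly~$j-1$ points, then all the pairwise
intersections coincide. Indeed, let~$C$ and~$W$ be the intersection and the union of the
first two sets. Any other set is either~$C\cup\{p\}$ with~$p\notin W$,
or~$W\setminus\{c\}$ with~$c\in C$. Two sets of different kinds would share only~$j-2$
points, and there are only~$j-1$ sets of the second kind. So the remaining~$j$ sets are
all of the first kind.

Let~$j\geq2$ and let~$\sigma_j\colon X^j\to\Sigma_j$ be consistent. We construct a
consistent~$\sigma_{j-1}$ such that, for almost every~$w\in X^j$, the
charts~$\sigma_{j-1}(w^1),\ldots,\sigma_{j-1}(w^j)$ are the restrictions of~$\sigma_j(w)$
to the~$j$ different $(j-1)$-subsets of its domain.

For almost every~$(z,y,y')\in X^{j-1}\times X^2$, the charts~$\sigma_j(z,y)$
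and~$\sigma_j(z,y')$ are two members of a consistent tuple. Hence their domains share
exactly~$j-1$ points, and they have the same restriction~$R(z,y,y')$ to these points.
Let~$R$ be a fixed chart wherever this fails. By the fact above, applied to the domains
of~$\sigma_j(z,y_1),\ldots,\sigma_j(z,y_{j+2})$, we have
\[
	R(z,y_1,y_2)=R(z,y_1,y_3)=R(z,y_3,y_4)\qquad\text{almost everywhere}.
\]
By~(U2) we can fix~$(y_3,y_4)$ so that~$\sigma_{j-1}(z):=R(z,y_3,y_4)$ is measurable and
equals~$R(z,y_1,y_2)$ almost everywhere. The map~$\sigma_{j-1}$ is symmetric,
and~$\sigma_{j-1}(z)$ is a restriction of~$\sigma_j(z,y)$ for almost every~$(z,y)$.

For almost every~$x=(w,y)\in X^j\times X$, let~$u_1,\ldots,u_{j+1}$ be the names in the
consistent tuple of~$x$. The chart~$\sigma_{j-1}(w^i)$ is a restriction both
of~$\sigma_j(w)$, whose domain omits~$u_{j+1}$, and of~$\sigma_j(w^i,y)$, whose domain
omits~$u_i$. So its domain is~$\{u_1,\ldots,u_j\}\setminus\{u_i\}$. This proves the
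required property, which in turn shows that~$\sigma_{j-1}$ is consistent.

Starting from~$\sigma_{r-1}:=\sigma$, we obtain~$\sigma_{r-2},\ldots,\sigma_1$.
Let~$\{u(y)\}$ be the domain of~$\sigma_1(y)$. By induction on~$j$, for almost
every~$w\in X^j$ the chart~$\sigma_j(w)$ has domain~$\{u(w_1),\ldots,u(w_j)\}$, and
each~$\sigma_{|S|}(w_S)$ is a restriction of it. Let~$\tau_j(w)$ be the value
of~$\sigma_j(w)$ on its whole domain. In the consistent tuple of almost every~$x\in X^r$
we have~$u_i=u(x_i)$, and~\eqref{eq:decode} follows.
\end{proof}

Below, $\cconv$ denotes the weakly closed convex hull. We use two standard facts about a
compact set~$Q$ of probability measures on a compact metric space~\cite[Chapter~1]{Phe01}.
Every point of~$\cconv Q$ is the barycentre of a probability measure on~$Q$, and every
extreme point of~$\cconv Q$ lies in~$Q$ (Milman's theorem).

\begin{proposition}\label{prop:hulls}
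Let~$(X,H)$ and~$(X',H')$ be limit hypergraphs such that~$\CE_J(H)=\CE_J(H')$ for all
interactions with finitely many spins. Then~$\cconv\CL_K(H)=\cconv\CL_K(H')$ for
every~$K$.
\end{proposition}

\begin{proof}
Let~$\Sigma:=\Sigma_{r-1}$, and let~$J$ be continuous on~$\{0,1\}\times\Sigma^r$. Rounding
the spins to a finite $\ve$-net changes~$\CE_J$ by an amount that tends to~$0$ with~$\ve$.
Hence~$\CE_J(H)=\CE_J(H')$. These numbers are the maxima of~$\rho\mapsto\int J\dd\rho$
on~$\CS_\Sigma(H)$ and on~$\CS_\Sigma(H')$. By the Hahn--Banach theorem, the two sets have
the same closed convex hull.

Let~$\tau$ be a labelling of~$(X,H)$. Encode it by a consistent~$\sigma$ as in
Lemma~\ref{lem:gluing}, and let~$\rho\in\CS_\Sigma(H)$ be the corresponding law.
Write~$\rho=\int\rho'\dd\pi(\rho')$, where~$\pi$ is a probability measure
on~$\CS_\Sigma(H')$. By the monotone class theorem, this identity holds on all Borel
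sets. Since~$\rho$ is concentrated on~$\{0,1\}\times Z$, so is $\pi$-almost every~$\rho'$.
Such a~$\rho'$ comes from a consistent configuration on~$X'$. By Lemma~\ref{lem:gluing},
its image under~$(b,s)\mapsto(\dec(s),b)$ lies in~$\CL_K(H')$. The image of~$\rho$
is~$D(\tau)$, so~$D(\tau)\in\cconv\CL_K(H')$. The other inclusion is symmetric.
\end{proof}

\subsection{Regularity at extreme points}

\begin{proposition}\label{prop:extreme}
Suppose that~$\cconv\CL_K(H)=\cconv\CL_K(H')$ for every~$K$. Then there are regular
labellings~$\tau$ of~$(X,H)$ and~$\tau'$ of~$(X',H')$ with~$D(\tau)=D(\tau')$. In
particular, $t(F,H)=t(F,H')$ for all~$F$.
\end{proposition}

\begin{proof}
The labellings will take values in~$I^{\N}$, and we choose their law one factor~$I$ at a
time. Let~$C_l$ be the common closed convex hull for~$K=I^l$. The set~$C_0$ is a single
point~$\rho_0$. Forgetting the last factor gives continuous affine
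maps~$p_l\colon C_{l+1}\to C_l$. By Milman's theorem, every extreme point of~$C_l$ belongs
to both~$\CL_{I^l}(H)$ and~$\CL_{I^l}(H')$.

\emph{Tests.} A test is a pair~$(j,\varphi)$ with~$2\leq j\leq r$. If~$j<r$,
then~$\varphi$ is a rational polynomial in finitely many real coordinates of~$I^{\N}$.
If~$j=r$, then~$\varphi$ is the identity on~$\{0,1\}$. It suffices to
verify~\eqref{eq:regular} for tests. Choose a sequence~$(j_l,\varphi_l)_{l\geq0}$ in which
every test occurs infinitely often and~$\varphi_l$ involves only the first~$l$ factors.
For a law~$\rho\in C_{l+1}$ of an array~$(z_S)_{\emptyset\neq S\subseteq[r]}$, and
with~$j=j_l$, define
\begin{equation}\label{eq:index}
	\ind_l(\rho):=\bigl\|\E_\rho[\varphi_l(z_{[j]})\mid z_{<j}]\bigr\|_2^2
	=\sup_\psi\int\bigl(2\varphi_l(z_{[j]})\,\psi(z_{<j})-\psi(z_{<j})^2\bigr)\dd\rho,
\end{equation}
where~$\psi$ ranges over the continuous functions.

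\emph{Choice of the law.} Suppose that an extreme point~$\rho_l$ of~$C_l$ has been chosen.
The fibre~$\Phi_l:=p_l^{-1}(\rho_l)$ is a nonempty compact face of~$C_{l+1}$. Let~$M_l$ be
the supremum of~$\ind_l$ on~$\Phi_l$. Choose~$\psi$ so that the integral
in~\eqref{eq:index} exceeds~$M_l-2^{-l}$ at some point of~$\Phi_l$. This integral is a
continuous affine function of~$\rho$, so it attains its maximum on~$\Phi_l$ at an extreme
point~$\rho_{l+1}$ of~$\Phi_l$. Then~$\rho_{l+1}$ is extreme in~$C_{l+1}$, and
\begin{equation}\label{eq:nearmax}
	\ind_l(\rho_{l+1})\geq M_l-2^{-l}.
\end{equation}
Let~$\rho_\infty$ be the projective limit of the laws~$\rho_l$. If we fill the missing
factors with constants, then~$\rho_l\to\rho_\infty$ weakly. The sets~$\CL_{I^{\N}}(H)$
and~$\CL_{I^{\N}}(H')$ are closed, so both contain~$\rho_\infty$.

\emph{Regularity.} Let~$\tau$ be any labelling, of either limit hypergraph,
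with~$D(\tau)=\rho_\infty$. Fix a test~$(j,\varphi)$ and an index~$l$ at which it occurs.
Let~$\tau^{(l)}$ consist of the first~$l$ factors of~$\tau$. By
Lemma~\ref{lem:regular}(a), there is a regular labelling~$(\tau^{(l)},\beta)$ with values
in~$I^{l+1}$. Its law lies in~$\Phi_l$, and the value of~$\ind_l$ at this law
is~$\|\E[\varphi(\tau_j)\mid\CB_j^-]\|_2^2$. By~\eqref{eq:nearmax},
\[
	\bigl\|\E[\varphi(\tau_j)\mid\CB_j^-]\bigr\|_2^2
	\leq M_l\leq\ind_l(\rho_{l+1})+2^{-l}
	\leq\bigl\|\E[\varphi(\tau_j)\mid\tau_{<j}]\bigr\|_2^2+2^{-l}.
\]
Here~$l$ can be taken arbitrarily large. Since~$\tau_{<j}$ is $\CB_j^-$-measurable, the
two conditional expectations coincide. Thus~$\tau$ is regular. The last claim follows from
Lemma~\ref{lem:regular}(b).
\end{proof}

\section{Proofs of \texorpdfstring{Theorems~\ref{thm:main} and~\ref{thm:difference}}{Theorems A and B}}
\label{sec:equivalence}

\subsection{Transfer of labellings}
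The next proposition is a form of the uniqueness theorem for hypergraphons~\cite{ES12},
and is closely related to the main result of~\cite{KM15a}. We prove the version that we
need. Let~$\CM(K)$ be the space of probability measures on~$K$. Fix a Borel
map~$\samp\colon\CM(K)\times[0,1]\to K$ such that~$\samp(\nu,\cdot)$ sends Lebesgue
measure to~$\nu$; see~\cite[Lemma~3.22]{Kal02}.

\begin{proposition}\label{prop:transfer}
Let~$(X,H)$ and~$(X',H')$ be limit hypergraphs with the same densities. For every
labelling~$\tau'$ of~$(X',H')$ there is a labelling~$\tau$ of~$(X,H)$
with~$D_m(\tau)=D_m(\tau')$ for all~$m$.
\end{proposition}

\begin{proof}
Let~$\alpha$ be a regular labelling of~$(X,H)$, with kernels~$\kappa_j$.

\emph{A common model.} By inclusion--exclusion, $D_m(\alpha)$ and~$D_m(\tau')$ induce the
same law on $r$-graphs on~$[m]$. So there is a random $r$-graph on~$[m]$ with two
labellings, which has law~$D_m(\alpha)$ with the first and law~$D_m(\tau')$ with the
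second. Fix~$l$ and a continuous function of the first labelled $r$-graph induced on an
$l$-tuple of distinct vertices. Its average over all such tuples has the mean prescribed
by~$D_l(\alpha)$. It has variance~$O(1/m)$, because disjoint tuples are independent. The
same holds for the second labelling. We can therefore choose one outcome for each~$m$ so
that, for every~$l$, the two empirical laws converge to~$D_l(\alpha)$ and~$D_l(\tau')$.
Their ultraproduct is a limit hypergraph with labellings~$\alpha^*$ and~$\tau^*$ such
that~$D_l(\alpha^*)=D_l(\alpha)$ and~$D_l(\tau^*)=D_l(\tau')$ for all~$l$.

By Lemma~\ref{lem:regular}(c), $\alpha^*$ is regular. By Lemma~\ref{lem:regular}(a), we
can enlarge~$\tau^*$ to a labelling~$\beta^*$ such that~$(\alpha^*,\beta^*)$ is regular.
For~$j<r$, let~$\lambda_j(\cdot\mid a,z)$ be the conditional law of~$\beta_j^*$
given~$\alpha_j^*=a$ and~$(\alpha^*,\beta^*)_{<j}=z$. Since both labellings are regular,
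the conditional law of~$(\alpha_j^*,\beta_j^*)$ given~$\CB_j^-$ is
\begin{equation}\label{eq:kernel}
	\kappa_j(\mathrm da\mid\alpha^*_{<j})\,
	\lambda_j\bigl(\mathrm db\mid a,(\alpha^*,\beta^*)_{<j}\bigr).
\end{equation}

\emph{Copying to~$X$.} For~$j=1,\ldots,r-1$, let~$\xi_j$ be given by
Lemma~\ref{lem:elementary}(c) with~$f=\alpha_j$, and set
\[
	\beta_j:=\samp\bigl(\lambda_j(\cdot\mid\alpha_j,(\alpha,\beta)_{<j}),\,\xi_j\bigr).
\]
This map is symmetric, because~$\lambda_j$ is invariant under~$S_j$. The conditional law
of~$(\alpha_j,\beta_j)$ given~$\CB_j^-$ is~\eqref{eq:kernel} without the stars. At
level~$r$, the conditional law is given by~$\kappa_r$ on both spaces. By
Lemma~\ref{lem:elementary}(a) and induction on~$j$, we
get~$D_m(\alpha,\beta)=D_m(\alpha^*,\beta^*)$ for all~$m$. Let~$\tau$ be the component
of~$\beta$ that corresponds to~$\tau^*$.
\end{proof}

\subsection{Free energies}
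A free energy is asymptotically a ground state energy with spins in the simplex of
probability vectors on~$[q]$. Writing~$\ent$ for Shannon entropy, put
\[
	\hat J(b,p_1,\ldots,p_r):=\sum_{s\in[q]^r}J(b,s)\prod_{i=1}^rp_i(s_i)
	+\frac1r\sum_{i=1}^r\ent(p_i).
\]
The proof below uses correlation rounding, as in~\cite{RT12,JKR19}, except that each step
reveals all the sides through a vertex.

\begin{lemma}\label{lem:meanfield}
There is~$C=C(r,q,J)$ such that every $r$-graph~$H$ on~$n$ vertices satisfies
$0\leq\CF_J(H)-\CE_{\hat J}(H)\leq Cn^{-1/3}$.
\end{lemma}

\begin{proof}
By the Gibbs variational principle, $\CF_J(H)$ is the maximum
of~$\E\,E_J(H,\sigma)+\ent(\sigma)/N$ over random configurations~$\sigma$. Taking
independent spins gives the lower bound.

Let~$\sigma$ be a maximizer. Independently of~$\sigma$ and of each other, choose a uniform
side~$z$ and uniform vertices~$y_1,y_2,\ldots$. Write~$\sigma[y]$ for the spins of all
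sides containing~$y$, and let~$\CG_t$ be generated by~$y_l$ and~$\sigma[y_l]$
for~$l\leq t$. The numbers~$a_t:=\ent(\sigma(z)\mid z,\CG_t)$ are nonincreasing and lie
in~$[0,\log q]$. Given an integer~$T\geq1$, we can therefore choose~$t<T$ such that the
conditional mutual information satisfies
\[
	\mathrm I\bigl(\sigma(z);\sigma[y_{t+1}]\mid z,y_{t+1},\CG_t\bigr)
	=a_t-a_{t+1}\leq\frac{\log q}T.
\]
Let~$x$ be an independent uniform $r$-tuple of distinct vertices. The
event~$y_{t+1}\notin z$ has probability at least~$1/r$, and given this event,
$(z,y_{t+1})$ has the law of~$(x^i,x_i)$. Every side~$x^l$ with~$l\neq i$ contains~$x_i$.
Hence, for every~$i$,
\[
	\mathrm I\bigl(\sigma(x^i);(\sigma(x^l))_{l\neq i}\mid x,\CG_t\bigr)\leq\frac{r\log q}T.
\]
For a side~$w$, let~$p(w)$ be the conditional law of~$\sigma(w)$ given~$\CG_t$. By the
chain rule and Pinsker's inequality, the conditional law of~$(\sigma(x^i))_{i\leq r}$ is
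within~$r\sqrt{2\log q/T}$ of~$\bigotimes_ip(x^i)$ in expected $\ell^1$ distance.
Moreover, at most a fraction~$T(r-1)/n$ of the sides has been revealed, so
\[
	\frac{\ent(\sigma)}N\leq\frac{T(r-1)\log q}n+\E\,\ent(p(z)).
\]
Together these give~$\CF_J(H)\leq\E\,E_{\hat J}(H,p)+O(T^{-1/2}+T/n)$.
Take~$T=\lceil n^{2/3}\rceil$.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A sequence in a compact metric space converges if and only if it has the same limit along
all nonprincipal ultrafilters. Let~$(X,H)$ and~$(X',H')$ be the limits of~$(H_n)$ along
two such ultrafilters.

\emph{(ii) implies (i).} The two limits have the same ground state energies. By
Propositions~\ref{prop:hulls} and~\ref{prop:extreme}, they have the same densities.

\emph{(i) implies (iii) and (iv).} By Proposition~\ref{prop:transfer}, applied in both
directions, the labellings of the two limits have the same laws~$D_m$. In
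particular~$\CE_{\hat J}(H)=\CE_{\hat J}(H')$, and Lemma~\ref{lem:meanfield} gives~(iii).
Now regard the inputs of a joint profile as a label on the sides. By~\eqref{eq:action}
and~(U2), a mixed moment of inputs and outputs that has degree~$L$ in the outputs is the
integral of a fixed function against~$D_{r-1+L}$. Laws on a cube are determined by their
moments, so the joint profiles of the two limits coincide.

\emph{(iii) implies (ii).} For every~$\beta>0$ and every~$n$,
\[
	0\leq\beta^{-1}\CF_{\beta J}(H_n)-\CE_J(H_n)\leq\beta^{-1}\log q.
\]

\emph{(iv) implies (ii).} Averaging~$J$ over the permutations of the spins does not
change~\eqref{eq:energy}, so we may assume that~$J$ is symmetric in them.
Given~$\sigma\colon X^{r-1}\to[q]$, take the
inputs~$f^{(s)}:=(\one_{\sigma=s_1},\ldots,\one_{\sigma=s_{r-1}})$ for~$s\in[q]^{r-1}$.
Then
\[
	E_J(H,\sigma)=\sum_{s\in[q]^{r-1}}\sum_{a\in[q]}
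	\E\Bigl[\one_{\sigma=a}\bigl(J(1,s,a)\,A_H[f^{(s)}]+J(0,s,a)\,A_{\bar H}[f^{(s)}]\bigr)\Bigr].
\]
The joint law of these inputs and outputs is also realized on~$X'$. The vector of inputs
on~$X$ is determined by the value of~$\sigma$, so it lies in a fixed set of~$q$ points.
The same holds almost everywhere on~$X'$, so the inputs there come from a
configuration~$\sigma'$ in the same way. By the formula,
$E_J(H',\sigma')=E_J(H,\sigma)$. By symmetry, $\CE_J(H)=\CE_J(H')$.
\end{proof}

\subsection{Differences of energies}

\begin{proof}[Proof of Theorem~\ref{thm:difference}]
The condition is sufficient by Theorem~\ref{thm:main}. For the converse, let~$\CX$ be the
set of limits of the vectors~$(t(F,H_n))_F$ along left convergent sequences, with the
product topology. A continuous parameter induces a function on~$\CX$, which is well defined
because two sequences with the same limit can be interleaved. By a diagonal argument,
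$\CX$ is compact and the induced function is continuous. Every sequence has a left
convergent subsequence, so it suffices to show that the differences~$\CE_J-\CE_{J'}$ are
dense in~$C(\CX)$.

The functions~$\CE_J$ include the constants, and they separate the points of~$\CX$ by
Theorem~\ref{thm:main}. They are closed under multiplication by positive scalars, and
under addition, by taking pairs of spins. We claim that they are also closed under maxima.

Let~$J$ and~$J'$ be bounded by~$B$ in absolute value, with disjoint sets of spins. On the
union of these sets, let~$J''$ equal~$J$ if all~$r$ spins are of the first kind, $J'$ if
all are of the second kind, and~$-M$ otherwise, where~$M:=2Br(r-1)$.
Clearly~$\CE_{J''}\geq\max(\CE_J,\CE_{J'})$. Conversely, let~$\sigma$ be a configuration
on a limit hypergraph. By symmetry, suppose that spins of the second kind occupy a set of
measure~$a\leq1/2$. Let~$\mu$ be the probability that both kinds occur among the sides of
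a random $r$-tuple. Two independent points of~$X^{r-1}$ are joined by a path of~$r-1$
steps, each changing one coordinate, and the ends of each step are two sides of a random
$r$-tuple. Hence~$a\leq2a(1-a)\leq(r-1)\mu$. Replace all spins of the second kind by one
fixed spin of the first kind, and call the result~$\sigma_1$. This affects a set of
$r$-tuples of measure at most~$ra$, so
\[
	E_{J''}(H,\sigma)\leq E_J(H,\sigma_1)+2Bra-M\mu\leq\CE_J(H).
\]
This proves the claim.

Since~$\max(e_1-e_2,e_3-e_4)=\max(e_1+e_4,e_3+e_2)-(e_2+e_4)$, the differences form a
vector lattice that contains the constants and separates points. By the lattice form of
the Stone--Weierstrass theorem, it is dense in~$C(\CX)$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:edges}}{Theorem C}}\label{sec:edges}

Let~$r\geq3$, and let~$c_n$ be the bits that define~$P_n$. The
bound~\eqref{eq:hoeffding} is summable in~$v$, and it also applies to fair bits. By the
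Borel--Cantelli lemma, the following holds almost surely, for all nonprincipal
ultrafilters at once. The limit~$c$ of~$(c_n)$ is a fair bit independent of~$\CB_{r-1}^-$,
and the limit~$G$ of~$(G_n)$ is a fair bit independent of~$\CB_r^-$. Fix such an outcome.
Let~$(X,P)$ and~$(X',G)$ be limits of~$(P_n)$ and~$(G_n)$ along any two nonprincipal
ultrafilters.

\emph{Densities.} Let~$F$ be the complete $r$-graph on~$[r+1]$.
Lemma~\ref{lem:elementary}(a) gives~$t(F,G)=2^{-r-1}$, and shows that the bits~$c(x_S)$
are independent. The edges of~$F$ impose~$r+1$ linear equations on these bits. Any two
edges share a side that lies in no third edge, and every side arises in this way. So the
only nontrivial relation among the equations is that their sum vanishes.
Hence~$t(F,P)=2^{-r}$.

\emph{Books.} For~$L\geq0$, the \emph{book} with~$L$ pages has vertex set~$[r-1+L]$,
\emph{spine}~$[r-1]$, and \emph{pages}~$e_p:=[r-1]\cup\{r-1+p\}$ for~$1\leq p\leq L$. Its
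sides are the spine and the other $(r-1)$-subsets of its pages. For a limit
hypergraph~$H$ and a configuration~$\sigma$ with spins in~$\Sigma$, define a
measure~$\mu_L(H,\sigma)$ by
\[
	\int\Psi\dd\mu_L(H,\sigma):=
	\E\Bigl[\Psi\bigl((\sigma(x_S))_{S\text{ a side of the book}}\bigr)\prod_{p=1}^LH(x_{e_p})\Bigr].
\]
Let~$W$ be the space of $\Z/2\Z$-valued functions on the sides of the book that have sum
zero on every page. Each page has a side of its own, so~$W$ has codimension~$L$.

\begin{lemma}\label{lem:coboundary}
For a $\Z/2\Z$-valued function~$a$ on the $(r-2)$-subsets of~$[r-1+L]$, put
$\delta a(S):=\sum_{i\in S}a(S\setminus\{i\})$ for every side~$S$ of the book. The linear
map~$\delta$ has image~$W$.
\end{lemma}

\begin{proof}
Each $(r-2)$-subset of a page lies in exactly two of its sides, so~$\delta a\in W$.
Given~$w\in W$, first choose~$a$ so that~$\delta a$ and~$w$ agree on the spine. On each
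page~$e_p$, they then differ at an even number of the sides~$e_p\setminus\{i\}$
with~$i\leq r-1$. For distinct~$i,l\leq r-1$, changing~$a(e_p\setminus\{i,l\})$
changes~$\delta a$ at~$e_p\setminus\{i\}$ and~$e_p\setminus\{l\}$, and at no other side of
the book. So the differences can be removed two at a time.
\end{proof}

\begin{proposition}\label{prop:books}
For every configuration~$\sigma$ on~$X$ there is a configuration~$\sigma'$ on~$X'$ such
that~$\mu_L(P,\sigma)=\mu_L(G,\sigma')$ for all~$L$, and conversely.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:regular}(a), there is a regular labelling~$\tau$ of~$(X,P)$ such
that~$\tau_{r-1}$ includes~$c$ and~$\sigma$. Let~$\kappa_j$ be its kernels, and
let~$\theta(\cdot\mid b,z)$ be the conditional law of~$\sigma$ given~$c=b$
and~$\tau_{<r-1}=z$. We refer to the labels of sets of size at most~$r-2$ as \emph{lower
labels}. By Lemma~\ref{lem:regular}(b), on a random tuple the bits~$c_S$ are independent,
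fair, and independent of the lower labels. Given the bits and the lower labels, the
spins~$\sigma_S$ are independent with laws~$\theta(\cdot\mid c_S,\tau_{<S})$. All pages
are edges of~$P$ exactly when the bits on the sides of the book lie in~$W$.
Thus~$2^L\mu_L(P,\sigma)$ is the law of the spins when these bits are drawn uniformly
from~$W$, independently of the lower labels.

On~$X'$, use Lemma~\ref{lem:elementary}(c) to choose symmetric uniform variables~$\xi_j$
independent of~$\CB_j^-$ for~$j\leq r-1$, and put
\[
	\tau'_j:=\samp\bigl(\kappa_j(\cdot\mid\tau'_{<j}),\xi_j\bigr),\qquad 1\leq j\leq r-2.
\]
Since~$r-2\geq1$, the same lemma gives a symmetric fair bit~$a$ on~$(X')^{r-2}$ that is
independent of the $\sigma$-algebra generated by~$\CB_{r-2}^-$ and~$\tau'_{r-2}$. Set
\[
	c'(z):=\sum_{i=1}^{r-1}a(z^i)\bmod2,
	\qquad
	\sigma':=\samp\bigl(\theta(\cdot\mid c',\tau'_{<r-1}),\xi_{r-1}\bigr).
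\]
We apply Lemma~\ref{lem:elementary}(a) at each level. The lower labels have the same joint
law as on~$X$. The bits~$a_T$ are independent, fair, and independent of the lower labels.
So by Lemma~\ref{lem:coboundary}, the restriction of~$c'$ to the sides of the book is
uniform on~$W$ and independent of the lower labels. Given all of these, the
spins~$\sigma'_S$ are independent with laws~$\theta(\cdot\mid c'_S,\tau'_{<S})$. Finally,
given the spins, all pages are edges of~$G$ with probability~$2^{-L}$.
Hence~$\mu_L(G,\sigma')=\mu_L(P,\sigma)$.

Conversely, given~$\sigma'$ on~$X'$, include it in a regular labelling. Using the kernels
of this labelling, construct labels on~$X$ at the levels~$1,\ldots,r-1$ by sampling as
above, taking~$\xi_{r-1}$ independent of the $\sigma$-algebra generated by~$\CB_{r-1}^-$
and~$c$. This gives a configuration~$\sigma$ whose array~$(\sigma_S)$ has the same law
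as~$(\sigma'_S)$ and is independent of the bits~$(c_S)$. Both~$\mu_L(P,\sigma)$
and~$\mu_L(G,\sigma')$ equal~$2^{-L}$ times the law of the spins on the sides of the book.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Regard the inputs of a profile as one configuration~$\sigma$. By~\eqref{eq:action}, a
mixed moment of degree~$L$ in the outputs is the integral of a fixed function
against~$\mu_L(H,\sigma)$. Quotients, and energies of edge type, are determined by~$\mu_0$
and~$\mu_1$. By Proposition~\ref{prop:books}, $P$ and~$G$ therefore have the same
profiles, the same quotient sets and the same ground state energies of edge type. If~$J$
is of edge type, then so is~$\hat J$, and Lemma~\ref{lem:meanfield} gives the claim for
free energies. The two ultrafilters were arbitrary, so each of these quantities converges
along both sequences, to a common limit. The densities were computed above.
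\end{proof}

\section{Remarks and open problems}

\subsection{Rates}
Our proofs rely on compactness, and give no bound on the number of spins in
Theorem~\ref{thm:difference}. It would be interesting to know how many spins are needed to
approximate~$t(F,\cdot)$ within~$\ve$, already when~$F$ is the complete $3$-graph on four
vertices.

\subsection{Coloured hypergraphs}
Theorems~\ref{thm:main} and~\ref{thm:difference} hold, with the same proofs, for
colourings of the $r$-sets by a fixed finite set of colours. The first argument of~$J$ is
then a colour, and the joint profile records the action of every colour class. In
Proposition~\ref{prop:extreme}, the tests at level~$r$ are the indicators of the colours.

\subsection{What the edges see}
The proof of Theorem~\ref{thm:edges} shows that the action of a single hypergraph depends
only on its labelled books, and that a book cannot distinguish a cocycle from a
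coboundary. We do not know how to describe all pairs of hypergraphons with the same action
profiles.

\end{document}
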